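\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\let\phi\varphi
\let\theta\vartheta
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\D}{\mathcal D}
\newcommand{\dt}{\partial_t}
\newcommand{\dn}{\partial_{\boldsymbol n}}
\newcommand{\hb}{\widehat\beta}
\newcommand{\iO}{\int_\Omega}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\LT}[2]{L^{#1}(0,T;#2)}
\newcommand{\HT}[2]{H^{#1}(0,T;#2)}
\newcommand{\step}[1]{\par\medskip\noindent{\bf #1.}\quad}

\title{A sharp solvability criterion for a Cahn--Hilliard system\\ with source term and thermal memory}
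\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The nonisothermal Cahn--Hilliard system of Colli, Gilardi, Signori and Sprekels is studied in three dimensions, with an arbitrary maximal monotone graph $\beta$ in the chemical potential. The system contains a mass source, and the mean value $m$ of the order parameter can be computed from the data. We prove that a weak solution exists if and only if the minimal section $\beta^\circ(m)$ is square integrable in time. In particular, the mixture may start from a pure phase, reach one later, and leave it again. If $m$ stays in the interior of the domain of $\beta$, the data need only the regularity forced by the notion of solution. Otherwise more is assumed, and examples show that the criterion fails without additional assumptions. For the logarithmic and double obstacle potentials we also improve the known H\"older dependence on the source to Lipschitz dependence, provided that $m$ avoids the pure phases. No separation property is used.
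\end{abstract}

\section{Introduction}

When a binary mixture exchanges mass with its surroundings, one of its components can be exhausted, or be created where there was none. The usual theory of the Cahn--Hilliard equation with a singular potential excludes both events. It controls the chemical potential by an inequality that degenerates as the mean value of the order parameter approaches a pure phase (see \cite{KNP,MZ}). Our aim is to determine which evolutions of the mean value are compatible with the existence of a solution.

Let $\Omega\subset\R^3$ be the region occupied by the mixture and let $T>0$. We deal with the problem
\begin{alignat}{2}
&\dt\phi-\Delta\mu+\gamma\phi=f &\quad&\text{in }Q:=\Omega\times(0,T),\label{I1}\\
&\mu=-\Delta\phi+F'(\phi)+a-b\,\dt w &&\text{in }Q,\\
&\dt^2w-\Delta(\kappa_1\dt w+\kappa_2w)+\lambda\dt\phi=g &&\text{in }Q,\\
&\dn\phi=\dn\mu=\dn(\kappa_1\dt w+\kappa_2w)=0 &&\text{on }\partial\Omega\times(0,T),\\
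&\phi(0)=\phi_0,\quad w(0)=w_0,\quad \dt w(0)=\theta_0 &&\text{in }\Omega,\label{I5}
\end{alignat}
which was introduced by Colli, Gilardi, Signori and Sprekels \cite{CGSS}. It combines the conserved phase field model of Caginalp \cite{Cag} with the heat conduction law of Green and Naghdi \cite{GN}. Here $\phi$ is the order parameter, $\mu$ the chemical potential, $w$ the thermal displacement and $\theta:=\dt w$ the temperature. The symbol $F'$ means $\beta+\pi$, where $\beta$ is a maximal monotone graph and $\pi$ is Lipschitz continuous. The main examples are $F_{reg}(r)=\frac14(r^2-1)^2$ and
\[
F_{log}(r)=(1+r)\ln(1+r)+(1-r)\ln(1-r)-c_1r^2,\qquad F_{2obs}(r)=-c_2r^2,
\]
with $c_1>1$ and $c_2>0$, the last two being set equal to $+\infty$ outside $[-1,1]$. By \eqref{I1}, the mean value $m$ of $\phi$ solves
\begin{equation}\label{ode}
m'+\gamma m=\overline f,\qquad m(0)=\overline{\phi_0}.
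\end{equation}

We first recall what is known. For $F_{log}$ and $F_{2obs}$, the existence theorem \cite[Thm.~2.2]{CGSS} requires $\phi_0\in H^2(\Omega)$ and
\begin{equation}\label{old}
\norm{\phi_0}_{L^\infty(\Omega)}<1,\qquad \gamma^{-1}\norm f_{L^\infty(Q)}+|\overline{\phi_0}|<1 .
\end{equation}
These restrictions are kept in the later papers \cite{CGSS2,CGSS3} on optimal control. The dependence on $f$ obtained in \cite[Thm.~2.3]{CGSS} is H\"older continuous with exponent $1/2$. For the isothermal Cahn--Hilliard--Oono equation we refer to \cite{CGRS,GGM}.

The work closest to ours is that of Grasselli, Scarpa and Signori \cite{GSS1,GSS2}. In \cite{GSS2} they solve the isothermal equation with the pure initial state $\phi_0=-1$. Their $\beta$ is of class $C^1$ in $(-1,1)$, diverges at $\pm1$ and is square integrable near $-1$, and their sources push the mean value away from $-1$ at a linear rate and keep it away from $\pm1$ afterwards. They obtain $\mu\in\LT p{H^1(\Omega)}$ for $p<2$, and a stability estimate with exponent $1/2$ in the mass. Their sources may depend nonlinearly on $\phi$, a case that is not treated here.

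The present paper adds the following to these results.
\begin{itemize}
\item We give a \emph{necessary and sufficient} condition for solvability in the class of \cite{CGSS}, which includes the endpoint regularity $\mu\in\LT2{H^1(\Omega)}$. It reads $|m|\le1$ for $F_{2obs}$ and $\ln(1-|m|)\in L^2(0,T)$ for $F_{log}$. The mean value may touch $\pm1$ at any time and infinitely often. If it does touch, we assume some more regularity of the data.
\item If $m$ does not touch $\pm1$, the solution depends \emph{Lipschitz continuously} on the data, including the mass.
\item Counterexamples show that the additional regularity in the first result and the absence of contact in the second cannot be dispensed with.
\end{itemize}

The first result rests on the following observation. By a maximum principle, the mean value $\ell$ of $\beta(\phi)$ differs from $\beta(m)$ by at most the oscillation of $-\Delta\phi+\beta(\phi)$. We bound the time integral of the \emph{square} of this oscillation by the \emph{first} power of $\norm\ell_{L^2(0,T)}$, with constants independent of $\beta$. Both directions of the criterion follow from this bound.

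The results are stated in Section~\ref{S2}. Continuous dependence is proved in Section~\ref{S3}. Section~\ref{S4} contains the approximating problem and the uniform estimates, and Section~\ref{S5} the proof of the criterion and the counterexamples.

\section{Statement of the problem and main results}\label{S2}

The set $\Omega\subset\R^3$ is open, bounded, connected and smooth, and $Q_t:=\Omega\times(0,t)$. We put
\[
H:=L^2(\Omega),\qquad V:=H^1(\Omega),\qquad W:=\{v\in H^2(\Omega):\ \dn v=0\},
\]
and write $\norm\cdot$ and $(\cdot,\cdot)$ for the norm and the inner product of $H$, $\norm\cdot_p$ for $L^p$ norms, and $\langle\cdot,\cdot\rangle$ for the pairing of $V^*$ and $V$. For $v\in V^*$, let $\overline v:=\langle v,1\rangle/|\Omega|$ and $Pv:=v-\overline v$. The operator $A:V\to V^*$ is given by $\langle Av,z\rangle:=(\nabla v,\nabla z)$. It is an isomorphism between the subspaces of elements with zero mean value, and $\N$ is its inverse there. We use on $V^*$ the norm given by $\norm v_*^2:=\norm{\nabla\N Pv}^2+|\overline v|^2$. Moreover, $(1*v)(t):=\int_0^tv$, and $L^2(I;L^\infty(\Omega))$ consists of the measurable functions $v$ on $\Omega\times I$ with $\int_I\norm{v(t)}_\infty^2\,dt<\infty$.

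The following structural assumptions, taken from \cite{CGSS}, are always in force:
\begin{align}
&\gamma,\ a,\ b,\ \kappa_1,\ \kappa_2,\ \lambda\ \text{ are positive, and $\pi:\R\to\R$ is Lipschitz continuous},\label{hp1}\\
&\hb:\R\to[0,+\infty]\ \text{ is convex and lower semicontinuous},\quad\hb(0)=0,\quad\beta:=\partial\hb.\label{hp2}
\end{align}
For $r$ in the domain $D(\beta)$, the element of $\beta(r)$ of least modulus is denoted by $\beta^\circ(r)$.

As in \cite{CGSS}, a \emph{solution} to \eqref{I1}--\eqref{I5} is a quadruplet $(\phi,\mu,\xi,w)$ with
\begin{equation}\label{reg}
\begin{aligned}
&\phi\in\HT1{V^*}\cap\LT\infty V\cap\LT2W,\qquad\mu\in\LT2V,\\
&\xi\in\LT2H,\qquad w\in\HT2{V^*}\cap W^{1,\infty}(0,T;H)\cap\HT1V,
\end{aligned}
\end{equation}
that satisfies \eqref{I5} and, with $\theta:=\dt w$,
\begin{alignat}{2}
&\dt\phi+A\mu+\gamma\phi=f&\quad&\text{in $V^*$, a.e.\ in }(0,T),\label{e1}\\
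&\mu=-\Delta\phi+\xi+\pi(\phi)+a-b\theta,\quad\xi\in\beta(\phi)&&\text{a.e.\ in }Q,\label{e2}\\
&\dt(\theta+\lambda\phi)+A(\kappa_1\theta+\kappa_2w)=g&&\text{in $V^*$, a.e.\ in }(0,T).\label{e3}
\end{alignat}
Our basic assumption on the data is
\begin{equation}\label{data}
f,g\in\LT2{V^*},\quad\phi_0\in V,\quad\hb(\phi_0)\in L^1(\Omega),\quad w_0\in V,\quad\theta_0\in H.
\end{equation}
It is satisfied whenever a solution exists (for $\hb(\phi_0)$, see the derivation of \eqref{energy}). Let $m\in H^1(0,T)$ be the solution to \eqref{ode}. We call the compact set
\[
Z:=\{t\in[0,T]:\ m(t)\notin\operatorname{int}D(\beta)\}
\]
the \emph{contact set}. \emph{Only if $Z\ne\emptyset$}, we also require that
\begin{align}
&g\in\LT2H,\qquad w_0\in L^\infty(\Omega),\qquad\theta_0\in V,\label{R1}\\
&f\in H^1(J;V^*)\cap L^2(J;H)\quad\text{for some neighborhood $J$ of $Z$ in $[0,T]$}.\label{R2}
\end{align}
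After shrinking $J$, we may suppose that it is a finite union of disjoint nondegenerate compact intervals, and that $0\in J$ only if $0\in Z$. We fix a relatively open set $U\supset Z$ whose closure lies in the interior of $J$ relative to $[0,T]$. If $Z=\emptyset$, we take $J=U=\emptyset$.

\begin{theorem}\label{main}
Assume \eqref{data} and, if $Z\neq\emptyset$, also \eqref{R1}--\eqref{R2}. Then a solution exists if and only if
\begin{equation}\label{crit}
m(t)\in D(\beta)\ \text{ for a.a.\ }t\in(0,T)\qquad\text{and}\qquad\beta^\circ(m)\in L^2(0,T).
\end{equation}
Every solution has the further regularity
\begin{equation}\label{more}
\phi\in\LT2{W^{2,6}(\Omega)},\qquad\xi\in\LT2{L^6(\Omega)},\qquad\xi\in L^2(U;L^\infty(\Omega)).
\end{equation}
If \eqref{crit} holds, there is a solution whose norms in \eqref{reg} and \eqref{more} are bounded by a constant $K_1$. This constant depends only on the structure, $\Omega$, $T$, $J$, $U$, a compact subset of $\operatorname{int}D(\beta)$ containing $m([0,T]\setminus U)$, and bounds for the norms occurring in the assumptions and in \eqref{crit}.
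\end{theorem}

The hypotheses of \cite[Thm.~2.2]{CGSS} imply \eqref{data} and $Z=\emptyset$, and \eqref{crit} is automatic if $Z=\emptyset$. Thus that theorem is a special case of Theorem~\ref{main}. For the three model potentials, the criterion takes the following form, to be compared with \eqref{old}.

\begin{corollary}
Under the assumptions of Theorem~\ref{main}, the problem is always solvable for $F_{reg}$. It is solvable for $F_{2obs}$ if and only if $|m|\le1$ on $[0,T]$. It is solvable for $F_{log}$ if and only if $|m|<1$ almost everywhere and $\ln(1-|m|)\in L^2(0,T)$.
\end{corollary}

We turn to continuous dependence. Let $(\phi_i,\mu_i,\xi_i,w_i)$, $i=1,2$, be solutions for data $(f_i,g_i,\phi_{0,i},w_{0,i},\theta_{0,i})$ as in \eqref{data}, with mean values $m_i$. In the next statement, symbols without the index $i$ denote differences, e.g., $\phi=\phi_1-\phi_2$ and $w_0=w_{0,1}-w_{0,2}$. We set
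\begin{align*}
\D&:=\norm\phi_{\LT\infty{V^*}\cap\LT2V}+\norm w_{\HT1H\cap\LT\infty V},\\
\delta&:=\norm f_{\LT1{V^*}}+\norm{\phi_0}_*+\norm{w_0}_V+\norm{\theta_0+\lambda\phi_0+1*g}_{\LT2H}.
\end{align*}

\begin{theorem}\label{lip}
Let $\delta<\infty$ and $\norm{\phi_i}_{\HT1{V^*}\cap\LT\infty V}+\norm{\xi_i}_{L^1(Q)}\le M$ for $i=1,2$. Then
\begin{equation}\label{holder}
\D\le K_2\bigl(\delta+\norm{m_1-m_2}_\infty^{1/2}\bigr).
\end{equation}
Suppose in addition that $m_1$ takes its values in $[r_*,r^*]$ and that, for some $\eta>0$, $\beta$ is a single-valued Lipschitz continuous function on $[r_*-3\eta,r^*+3\eta]$. Then
\begin{equation}\label{lipschitz}
\D\le K_3\,\delta .
\end{equation}
Here $K_2$ depends only on the structure, $\Omega$, $T$ and $M$, while $K_3$ also depends on $r_*$, $r^*$ and $\eta$.
\end{theorem}

Estimate \eqref{holder} is essentially \cite[Thm.~2.3]{CGSS}, and the new assertion is \eqref{lipschitz}. For $F_{log}$ and $F_{2obs}$, its hypothesis just means that $\max|m_1|<1$. The functions $\phi_i$ themselves may reach~$\pm1$.

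\begin{corollary}\label{uniq}
The data determine $\phi$ and $w$. If $\beta(m(t))$ is a singleton for a.a.\ $t$, where $m$ solves \eqref{ode}, they determine $\mu$ and $\xi$ as well.
\end{corollary}

The last result concerns the role of our hypotheses.

\begin{proposition}\label{sharp}
Let $F=F_{2obs}$ and $\phi_0=1$.
\begin{itemize}
\item[\rm(a)] If any one of the requirements $w_0\in L^\infty(\Omega)$, $f\in L^2(J;H)$, $f\in H^1(J;V^*)$ is omitted from Theorem~\ref{main}, then \eqref{crit} no longer implies existence.
\item[\rm(b)] There is a smooth $f_1$ such that, for $f_2=f_1-s$ with a constant $s\searrow0$ and for vanishing thermal data, solutions exist and $\D/\delta\to\infty$.
\end{itemize}
\end{proposition}

\begin{remark}
The proofs of the two theorems work for all $a,b,\lambda\in\R$ and $\gamma\ge0$. With $b=\lambda=0$ they cover the isothermal Cahn--Hilliard and Cahn--Hilliard--Oono equations. Suppose, for instance, that $D(\beta)=(-1,1)$, $\phi_0=-1$, and $f\in H$ is independent of time with $|\overline f|<\gamma$. Then \eqref{crit} says that $\beta^\circ$ is square integrable near $-1$. Hence, for such sources, this hypothesis of \cite{GSS2} yields the exponent $p=2$ and is also necessary for it.
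\end{remark}

\begin{remark}
We do not claim that \eqref{R1}--\eqref{R2} are the weakest possible conditions. In particular, we do not know whether \eqref{R2} can be replaced by $f\in L^\infty(Q)$.
\end{remark}

We now list some tools. Integration by parts gives
\begin{equation}\label{interp}
\norm{Pv}^2\le\norm{Pv}_*\norm{\nabla v}\quad(v\in V),\qquad\norm{\nabla v}^2\le\norm v\,\norm{\Delta v}\quad(v\in W).
\end{equation}
Agmon's inequality $\norm z_\infty^2\le C_\Omega\norm z_V\norm z_{H^2(\Omega)}$, elliptic regularity and \eqref{interp} imply that $\norm{\N v}_\infty^2\le C_\Omega\norm v_*^{3/2}\norm{\nabla v}^{1/2}$ for $v\in V$ with $\overline v=0$. By Young's inequality, such $v$ satisfy
\begin{equation}\label{agmon}
\norm{\N v}_\infty^2\le C_\Omega\bigl(\rho^{-1/4}\norm v_*^2+\rho^{3/4}\norm{\nabla v}^2\bigr)\quad\text{for every }\rho>0.
\end{equation}
By the \emph{chain rule} we mean the following result \cite[Lemme~3.3]{Bre}. Let $\Phi$ be proper, convex and lower semicontinuous on a Hilbert space $\mathcal H$, and let $v\in H^1(s,t;\mathcal H)$ and $z\in L^2(s,t;\mathcal H^*)$ satisfy $z\in\partial\Phi(v)$ almost everywhere. Then $\Phi(v)$ is absolutely continuous on $[s,t]$, and its derivative is the pairing of $z$ with $v'$.

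We denote by $T_s$ the truncation at the levels $\pm s$, and by $S$ the countable set of points at which $\beta$ has more than one value. Recall that $\nabla v=0$ a.e.\ on $\{v\in S\}$ if $v\in V$, and that also $\Delta v=0$ a.e.\ on this set if $v\in W$. The letter $c$ denotes constants that may vary from one occurrence to the next. Their dependence is specified in each section.

\section{Continuous dependence}\label{S3}

We prove Theorem~\ref{lip}, keeping its notation for differences. Until further notice, $c$ depends only on $\Omega$, $T$ and the quantities in \eqref{hp1}. From \eqref{ode} we have
\begin{equation}\label{dm}
\norm m_\infty+\norm{m'}_{L^1(0,T)}\le c\,\delta .
\end{equation}

\step{The basic estimate}
This step follows \cite[Sect.~3]{CGSS}. Put $u:=\phi-m$ and $\varrho:=b\theta-\pi(\phi_1)+\pi(\phi_2)$, so that $\mu=-\Delta\phi+\xi-\varrho$. Testing the difference of the equations \eqref{e1} by $\N u$ gives
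\begin{equation}\label{d1}
\frac12\frac d{dt}\norm u_*^2+\gamma\norm u_*^2+\norm{\nabla\phi}^2+(\xi,\phi-m)=\langle f,\N u\rangle+(\varrho,u).
\end{equation}
Next, we integrate the difference of the equations \eqref{e3} in time and test by $\theta$. With $G:=\theta_0+\lambda\phi_0+1*g$, we find that
\begin{align*}
&\int_0^t\norm\theta^2+\frac{\kappa_1}2\norm{\nabla(w(t)-w_0)}^2\\
&\qquad=\int_0^t(G-\lambda\phi,\theta)+\kappa_2\int_0^t\norm{\nabla w}^2-\kappa_2\bigl(\nabla(1*w)(t),\nabla w(t)\bigr).
\end{align*}
Since $\norm{\nabla(1*w)(t)}^2\le T\int_0^t\norm{\nabla w}^2$, the Young and Gronwall inequalities yield
\begin{equation}\label{d2}
\int_0^t\norm\theta^2+\norm{w(t)}_V^2\le c\,\delta^2+c\int_0^t\norm\phi^2 .
\end{equation}
By \eqref{d2}, \eqref{interp} and \eqref{dm}, the integral over $(0,t)$ of the right-hand side of \eqref{d1} is at most
\[
\delta\D+c\,\delta^2+\frac12\int_0^t\norm{\nabla\phi}^2+c\int_0^t\norm u_*^2 .
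\]
Moreover, $\xi\phi\ge0$ by monotonicity. Gronwall's lemma, \eqref{d2} and Young's inequality therefore give
\begin{equation}\label{d3}
\D^2+\int_Q\xi\phi\le c\,(\delta^2+\mathcal R),\qquad\text{where}\quad\mathcal R:=\sup_{0\le t\le T}\Bigl|\int_{Q_t}m\,\xi\Bigr|\le2M\norm m_\infty .
\end{equation}
This proves \eqref{holder}.

To obtain \eqref{lipschitz} we need a quadratic bound for $\mathcal R$. The next lemma allows us to insert a weight in its definition.

\begin{lemma}\label{weight}
Let $\zeta\in\LT\infty V\cap\HT1{W^*}$ satisfy $\overline\zeta=1$. Then
\[
\Bigl|\int_{Q_t}m\,\xi\,(1-\zeta)\Bigr|\le c_\zeta\,\delta\,(\delta+\D)\quad\text{for all }t\in[0,T],
\]
where $c_\zeta$ depends on the same quantities as $c$ and on a bound for the norm of $\zeta$.
\end{lemma}

\begin{proof}
Let $\psi:=\N(1-\zeta)$. We have $(\psi,v)=(1-\zeta,\N Pv)$ for $v\in H$, and $\N P$ is bounded from $H$ to $W$. Hence $\norm\psi_{\LT\infty V\cap\HT1H}\le c_\zeta$. Since $(\mu,1-\zeta)=\langle A\mu,\psi\rangle$, the equations give
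\[
(\xi,1-\zeta)=\langle f-\gamma\phi,\psi\rangle+(\nabla\phi,\nabla\zeta)+(\varrho,1-\zeta)+(\phi,\dt\psi)-\frac d{dt}(\phi,\psi).
\]
The first four terms on the right are bounded in $L^1(0,T)$ by $c_\zeta(\delta+\D)$, and $|(\phi,\psi)|\le c_\zeta\D$ on $[0,T]$. We multiply by $m$, integrate over $(0,t)$, integrate the last term by parts, and use \eqref{dm}.
\end{proof}

\step{Choice of the weight}
From now on, $c$ has the dependence allowed for $K_3$. We construct a weight supported where $\beta$ is regular. Test functions supported in the noncoincidence set were used by Blowey and Elliott \cite{BE} to identify the chemical potential in the obstacle problem.

Fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[r_*-\eta,r^*+\eta]$ and vanishes outside $[r_*-2\eta,r^*+2\eta]$. The set $\{v\in V:\norm v_V\le M,\ r_*\le\overline v\le r^*\}$ is compact in $H$, and the continuous functional $v\mapsto\overline{\chi(v)}$ does not vanish on it. Indeed, if $\chi(v)=0$ a.e., then $T_\eta(Pv)\in V$ takes only the values $\pm\eta$. It is then constant, so that $Pv$ has a strict sign, which is absurd. Consequently, $\overline{\chi(\phi_1)}\ge1/c$ on $[0,T]$.

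Mollification in time shows that, for $z\in W$,
\[
\frac d{dt}(\chi(\phi_1),z)=\langle\dt\phi_1,\chi'(\phi_1)z\rangle,\qquad\norm{\chi'(\phi_1)z}_V\le c\bigl(\norm z_V+\norm z_\infty\norm{\nabla\phi_1}\bigr)\le c\norm z_W .
\]
Thus $\chi(\phi_1)$ is bounded in $\HT1{W^*}\cap\LT\infty V$, and its mean value is bounded in $H^1(0,T)$. It follows that
\[
\zeta:=\chi(\phi_1)\big/\,\overline{\chi(\phi_1)}
\]
is admissible in Lemma~\ref{weight}, with $c_\zeta\le c$ and $0\le\zeta\le c$.

\step{Conclusion of the proof}
Consider a point at which $\zeta\ne0$. If $|\phi|\le\eta$ there, both $\phi_1$ and $\phi_2$ lie in $[r_*-3\eta,r^*+3\eta]$, whence $|\xi|\le c|\phi|$. Otherwise $|\xi|\le\xi\phi/\eta$. Therefore $|\xi|\zeta\le c\,(|\phi|+\xi\phi)$ a.e.\ in $Q$. By Lemma~\ref{weight}, \eqref{dm} and \eqref{d3},
\[
\mathcal R\le c\,\delta(\delta+\D)+c\norm m_\infty\int_Q\xi\phi\le c\,\delta(\delta+\D)+c\norm m_\infty\bigl(\delta^2+\norm m_\infty\bigr).
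\]
As $\norm m_\infty\le c\min\{1,\delta\}$, we obtain $\mathcal R\le c\,\delta(\delta+\D)$. Inserting this in \eqref{d3} proves \eqref{lipschitz}.\qed

\begin{proof}[Proof of Corollary~\ref{uniq}]
The first claim follows from \eqref{holder}, and the second is obtained as in \cite{BE}. By \eqref{e1}--\eqref{e2}, the function $\xi_1-\xi_2=\mu_1-\mu_2$ depends only on time. At almost every time at which it is not zero, $\phi_1(t)\in S$ a.e.\ in $\Omega$. Then $\phi_1(t)$ is constant, and its mean value belongs to $S$. By assumption, these times form a null set.
\end{proof}

\section{Approximation and uniform estimates}\label{S4}

For $\eps\in(0,1)$, let $\hb_\eps$ and $\beta_\eps=\hb_\eps'$ be the Moreau--Yosida regularizations of $\hb$ and $\beta$. The function $\beta_\eps$ is nondecreasing and Lipschitz continuous, and (see \cite[Ch.~II]{Bre})
\begin{equation}\label{yos}
0\le\hb_\eps\le\hb\ \text{ on }\R,\qquad|\beta_\eps|\le|\beta^\circ|\ \text{ and }\ \beta_\eps\to\beta^\circ\ \text{ pointwise on }D(\beta).
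\end{equation}
The \emph{approximating problem} is obtained by replacing $\beta$ with $\beta_\eps$. The data, and hence $m$, are unchanged.

To prove both directions of Theorem~\ref{main}, we need estimates for the original problem as well as for the approximating one. We therefore consider \emph{any} graph as in \eqref{hp2} and \emph{any} solution for data as in \eqref{data}. In this section, $c$ depends only on $\Omega$, $T$, the quantities in \eqref{hp1}, the interval $I$ introduced below, and bounds for $\iO\hb(\phi_0)$ and for the norms of the data that are assumed finite. It depends neither on the solution nor, in any other way, on $\beta$. We set
\begin{gather*}
u:=\phi-m,\qquad e:=\theta+\lambda\phi,\qquad h:=-\Delta\phi+\xi,\\
\ell:=\overline h=\overline\xi,\qquad L:=\norm\ell_{L^2(0,T)} .
\end{gather*}
By \eqref{e2}, $h\in\LT2V$, and in particular $L<\infty$. Applying $\N P$ to \eqref{e1}, we get
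\begin{equation}\label{red}
\N\dt u+h-\ell=k,\qquad\text{where}\quad k:=\N P(f-\gamma\phi)+P(b\theta-\pi(\phi)).
\end{equation}

We begin with some elliptic facts. The first two are standard.

\begin{lemma}\label{ell}
Let $v\in W$ and $\xi\in H$ satisfy $\xi\in\beta(v)$ a.e., and let $h=-\Delta v+\xi$. Then:
\begin{itemize}
\item[\rm(i)] $(\xi,-\Delta v)\ge0$;
\item[\rm(ii)] $\norm{\xi-s}_p\le\norm{h-s}_p$ for all $s\in\R$ and $p\in[2,\infty]$;
\item[\rm(iii)] $\overline v\in D(\beta)$ and $|\beta^\circ(\overline v)|\le\norm h_\infty$;
\item[\rm(iv)] $|\overline h-\beta(\overline v)|\le\norm{h-\overline h}_\infty$ if $\beta$ is a continuous function on $\R$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $G:\R\to\R$ be nondecreasing and Lipschitz continuous. At almost every point, either $\xi=\beta^\circ(v)$ or $\Delta v=0$. By \eqref{yos} and dominated convergence,
\[
(G(\xi),-\Delta v)=\lim_{\eps\searrow0}\,(G(\beta_\eps(v)),-\Delta v)\ge0 .
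\]
This contains (i). For finite $p$, the choice $G(r)=|T_n(r-s)|^{p-2}T_n(r-s)$ and H\"older's inequality give $\norm{T_n(\xi-s)}_p\le\norm{h-s}_p$. Letting $n\to\infty$, and then $p\to\infty$, we obtain (ii).

Since $v$ takes its values a.e.\ in the interval $D(\beta)$, we have $\overline v\in D(\beta)$. If $\beta^\circ(\overline v)>0$, this number is the minimum of $\beta(\overline v)$. Hence $\xi\ge\beta^\circ(\overline v)$ a.e.\ on $\{v\ge\overline v\}$, which has positive measure. The negative case is symmetric. Thus $|\beta^\circ(\overline v)|\le\norm\xi_\infty$, and (iii) follows from (ii). Finally, $v$ is continuous and attains the value $\overline v$, so that (ii) with $s=\overline h$ and $p=\infty$ gives (iv).
\end{proof}

\step{First uniform estimate}
We test \eqref{e1} by $\phi$ and \eqref{e3} by $e$, and add. By Lemma~\ref{ell}(i),
\begin{align*}
&\frac12\frac d{dt}\bigl(\norm\phi^2+\norm e^2+\kappa_2\norm{\nabla w}^2\bigr)+\norm{\Delta\phi}^2+\kappa_1\norm{\nabla\theta}^2\\
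&\quad\le\langle f,\phi\rangle+\langle g,e\rangle+(\pi(\phi)-b\theta,\Delta\phi)-\lambda\bigl(\nabla(\kappa_1\theta+\kappa_2w),\nabla\phi\bigr)\\
&\quad\le\frac12\norm{\Delta\phi}^2+\frac{\kappa_1}2\norm{\nabla\theta}^2+c\bigl(1+\norm f_*^2+\norm g_*^2+\norm\phi^2+\norm e^2+\norm{\nabla w}^2\bigr),
\end{align*}
where we used $\theta=e-\lambda\phi$ and \eqref{interp}. Gronwall's lemma, a comparison in \eqref{e3} and the definition of $k$ yield
\begin{equation}\label{first}
\begin{aligned}
&\norm\phi_{\LT\infty H\cap\LT2W}+\norm w_{W^{1,\infty}(0,T;H)\cap\HT1V}\\
&\qquad+\norm{\dt e}_{\LT2{V^*}}+\norm k_{\LT2V}\le c .
\end{aligned}
\end{equation}

\step{Second uniform estimate}
Let $E(v):=\frac12\norm{\nabla v}^2+\iO\hb(v)$ for $v\in V$, and $E:=+\infty$ on $V^*\setminus V$. This functional is proper, convex and lower semicontinuous on $V^*$. For a.a.\ $t$, the function $h(t)\in V$ is a subgradient of $E$ at $\phi(t)$. By the chain rule, $E(\phi)$ is absolutely continuous on $[0,T]$. In view of \eqref{red}, its derivative is $\langle\dt\phi,h\rangle=\langle\dt u,k-\N\dt u\rangle+|\Omega|\,m'\ell$. Hence
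\begin{equation}\label{energy}
E(\phi(t))+\frac12\int_0^t\norm{\dt u}_*^2\le E(\phi_0)+\frac12\int_0^t\norm{\nabla k}^2+|\Omega|\int_0^tm'\ell .
\end{equation}
Together with \eqref{first} and \eqref{red}, this gives
\begin{equation}\label{second}
\norm\phi_{\HT1{V^*}\cap\LT\infty V}^2+\norm{h-\ell}_{\LT2V}^2\le c\,(1+L).
\end{equation}

\step{Third uniform estimate}
Assume \eqref{R1}. The function $y:=\kappa_1e+\kappa_2w$ satisfies $y(0)\in V$ and
\[
\dt y+\kappa_1Ay=\kappa_1g-\kappa_1^2\lambda\Delta\phi+\kappa_2\theta .
\]
The right-hand side is bounded in $\LT2H$ by \eqref{first}. By linear parabolic regularity, $y$ is bounded in $\LT\infty V\cap\LT2W$. Now
\[
\kappa_1\dt w+\kappa_2w=y-\kappa_1\lambda\phi ,
\]
and the right-hand side is bounded in $\LT2W$, hence in $\LT2{L^\infty(\Omega)}$. Solving this ordinary differential equation with $w_0\in L^\infty(\Omega)$, we bound $w$ in $L^\infty(Q)$. The same identity and \eqref{second} then show that
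\begin{equation}\label{third}
\norm\theta_{\LT2{L^\infty(\Omega)}}\le c,\qquad\norm\theta_{\LT\infty V}^2\le c\,(1+L).
\end{equation}

\step{Fourth uniform estimate}
The following bound is the central point of the paper.

\begin{proposition}\label{key}
Assume \eqref{R1}, and let $f\in H^1(I;V^*)\cap L^2(I;H)$ on an interval $I=[t_1,t_2]\subset[0,T]$. Then
\begin{equation}\label{key1}
\int_I(t-t_1)^{1/4}\norm{h-\ell}_\infty^2\,dt\le c\,(1+L).
\end{equation}
If $t_1=0$ and $\phi_0$ is constant, then the factor $(t-t_1)^{1/4}$ can be omitted.
\end{proposition}

\begin{proof}
By \eqref{ode}, \eqref{first}, \eqref{second} and \eqref{third},
\begin{equation}\label{onI}
\norm m_{H^2(I)}+\norm k_{L^2(I;L^\infty(\Omega))}\le c,\qquad\norm k_{L^\infty(I;V)}^2\le c\,(1+L).
\end{equation}

\emph{Step 1: difference quotients.}
Let $D_\tau v(t):=(v(t+\tau)-v(t))/\tau$. For $\tau>0$, we apply $D_\tau$ to \eqref{red} and test by $D_\tau\phi$. Since $\beta$ is monotone, we have a.e.\ in $(t_1,t_2-\tau)$ that
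\[
\frac12\frac d{dt}\norm{D_\tau u}_*^2+\norm{\nabla D_\tau u}^2\le(D_\tau k,D_\tau u)+|\Omega|\,D_\tau\ell\,D_\tau m .
\]
Owing to \eqref{interp} and the Lipschitz continuity of $\pi$,
\begin{align*}
(D_\tau k,D_\tau u)&=\langle D_\tau(f-\gamma\phi),\N D_\tau u\rangle+\bigl(D_\tau(be-b\lambda\phi-\pi(\phi)),D_\tau u\bigr)\\
&\le\frac12\norm{\nabla D_\tau u}^2+c\bigl(\norm{D_\tau f}_*^2+\norm{D_\tau e}_*^2+\norm{D_\tau\phi}_*^2\bigr).
\end{align*}
The integral of the last bracket over $(t_1,t_2-\tau)$ is at most $c(1+L)$, by \eqref{first} and \eqref{second}.

Let $\omega\ge0$ be Lipschitz continuous with compact support in $(t_1,t_2)$. For small $\tau$, a discrete integration by parts and \eqref{onI} give
\[
\int_I\omega\,D_\tau\ell\,D_\tau m=-\int_I\ell\,D_{-\tau}(\omega D_\tau m)\le L\,\norm{(\omega D_\tau m)'}_{L^2(I)}\le c\,L\norm\omega_{H^1(I)} .
\]
We multiply the differential inequality by $\omega$, integrate, and let $\tau\searrow0$. Since $D_\tau u\to\dt u$ strongly in $L^2_{loc}(t_1,t_2;V^*)$, weak lower semicontinuity shows that $\dt u\in L^2_{loc}(t_1,t_2;V)$ and
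\begin{equation}\label{omega}
\int_I(\omega Y-\omega'X)\le c\,(1+L)\norm\omega_{H^1(I)},\qquad X:=\norm{\dt u}_*^2,\quad Y:=\norm{\nabla\dt u}^2 .
\end{equation}

\emph{Step 2: choice of $\omega$.}
Let $I_-$ and $I_+$ be the left and right halves of $I$, let $l$ be their length, and let $\sigma\in\{3/4,1\}$. Define
\[
\omega(t):=\bigl((t-t_1)/l\bigr)^\sigma\ \text{ on }I_-,\qquad\omega(t):=\bigl((t_2-t)/l\bigr)^{3/4}\ \text{ on }I_+ .
\]
Both exponents exceed $1/2$, so that $\omega\in H^1(I)$. We apply \eqref{omega} to $(\omega-\nu)^+$ and let $\nu\searrow0$. Since $\omega'<0$ on $I_+$, monotone convergence gives
\begin{equation}\label{sigma}
\begin{aligned}
&\int_{I_-}(t-t_1)^\sigma\,Y+\int_{I_+}\bigl((t_2-t)^{3/4}Y+(t_2-t)^{-1/4}X\bigr)\\
&\qquad\le c\,(1+L)+c\int_{I_-}(t-t_1)^{\sigma-1}X .
\end{aligned}
\end{equation}
On the other hand, \eqref{red} and \eqref{agmon} imply that, a.e.\ in $I$,
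\begin{equation}\label{osc}
\norm{h-\ell}_\infty^2\le c\bigl(\norm k_\infty^2+\rho^{-1/4}X+\rho^{3/4}Y\bigr)\quad\text{for every }\rho>0 .
\end{equation}
For $\sigma=1$, the right-hand side of \eqref{sigma} is at most $c(1+L)$, by \eqref{second}. We choose $\rho=t-t_1$ on $I_-$ and $\rho=t_2-t$ on $I_+$, multiply \eqref{osc} by $(t-t_1)^{1/4}$, and obtain \eqref{key1}.

\emph{Step 3: constant initial datum.}
Let $t_1=0$ and $\phi_0=m(0)$. By \eqref{key1} and the Schwarz inequality, for $t\in I$,
\begin{equation}\label{38}
\int_0^t\norm h_\infty\le L\,t^{1/2}+c\,(1+L)^{1/2}\Bigl(\int_0^ts^{-1/4}ds\Bigr)^{1/2}\le c\,(1+L)\,t^{3/8}.
\end{equation}
Lemma~\ref{ell}(iii) gives $|\beta^\circ(m)|\le\norm h_\infty$ almost everywhere. Hence, by \eqref{key1}, $\beta^\circ(m)\in L^2(s,t)$ for $0<s<t$, and the chain rule applies to $\hb(m)$ on $[s,t]$. We use Jensen's inequality, and let $s\searrow0$ with the help of the lower semicontinuity of $\hb$. The result is
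\[
E(\phi_0)-E(\phi(t))\le|\Omega|\bigl(\hb(m(0))-\hb(m(t))\bigr)\le|\Omega|\int_0^t|m'|\,|\beta^\circ(m)|\le c\int_0^t\norm h_\infty .
\]
We insert this in \eqref{energy} and recall \eqref{onI}, \eqref{38} and $|\ell|\le\norm h_\infty$. It follows that $\int_0^tX\le c(1+L)t^{3/8}$ on $I$. Therefore
\[
\int_0^{t_2}t^{-1/4}X\,dt=t_2^{-1/4}\int_0^{t_2}X+\frac14\int_0^{t_2}t^{-5/4}\Bigl(\int_0^tX\Bigr)dt\le c\,(1+L).
\]
Thus the right-hand side of \eqref{sigma} is at most $c(1+L)$ for $\sigma=3/4$, too. Integrating \eqref{osc} with the same choice of $\rho$ as before, we obtain the estimate without the weight.
\end{proof}

\step{Solution to the approximating problem}
Fix $\eps$ and assume \eqref{data}. Let $V_n$ be the span of the first $n$ eigenfunctions of the Neumann Laplacian. The orthogonal projections $\Pi_n$ onto $V_n$ are uniformly bounded in $V$, $H$ and $V^*$. We look for $V_n$-valued functions $\phi_n$, $e_n$, $w_n$ that take the projected initial values and satisfy
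\begin{gather*}
\phi_n'+A\mu_n+\gamma\phi_n=\Pi_nf,\qquad e_n'+A(\kappa_1\theta_n+\kappa_2w_n)=\Pi_ng,\qquad w_n'=\theta_n,\\
\text{where}\quad\theta_n:=e_n-\lambda\phi_n,\qquad\mu_n:=-\Delta\phi_n+\Pi_n(\beta_\eps+\pi)(\phi_n)+a-b\theta_n .
\end{gather*}
This system of ordinary differential equations has a globally Lipschitz continuous nonlinearity, so it is solvable on $[0,T]$. Since $\Delta\phi_n\in V_n$, the computation leading to \eqref{first} applies to it. Testing the first equation by $-\Delta\phi_n$, we also get
\[
\frac d{dt}\norm{\nabla\phi_n}^2+\norm{\nabla\Delta\phi_n}^2\le c_\eps\bigl(\norm f_*^2+\norm{\nabla\phi_n}^2+\norm{\nabla\theta_n}^2\bigr),
\]
with $c_\eps$ independent of $n$. Hence $\phi_n$ is bounded in $\LT\infty V$ and $\mu_n$ in $\LT2V$. By comparison, $\phi_n'$ and $\theta_n'$ are bounded in $\LT2{V^*}$. A subsequence converges weakly star in the spaces \eqref{reg}, and $\phi_n$ converges strongly in $C^0([0,T];H)$ by the Aubin--Lions--Simon lemma \cite[Cor.~4]{Sim}. As $\beta_\eps+\pi$ is Lipschitz continuous, the limit $(\phi_\eps,\mu_\eps,\beta_\eps(\phi_\eps),w_\eps)$ solves the approximating problem.

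\section{Existence, regularity and counterexamples}\label{S5}

\subsection{Proof of Theorem~\ref{main}}

The sets $Z$, $J$ and $U$ always refer to the original graph $\beta$. Let $I=[t_1,t_2]$ be a component of $J$. If $t_1>0$, then $t-t_1$ is bounded away from zero on $U\cap I$. If $t_1=0$, then $0\in Z$. In this case $\phi_0$ takes its values in the closed interval $\overline{D(\beta)}$ and its mean value is an endpoint of this interval, so that $\phi_0$ is constant. In both cases Proposition~\ref{key} applies, and we conclude that
\begin{equation}\label{onU}
\int_U\norm{h-\ell}_\infty^2\le c\,(1+L).
\end{equation}
This holds for every solution to the original problem. By \eqref{yos}, it also holds for the approximating solutions, with $c$ independent of $\eps$.

\step{Regularity and necessity}
Let a solution be given. Since $h\in\LT2V\subset\LT2{L^6(\Omega)}$, Lemma~\ref{ell}(ii) shows that $\xi$ and $\Delta\phi$ belong to $\LT2{L^6(\Omega)}$. Elliptic regularity gives $\phi\in\LT2{W^{2,6}(\Omega)}$. Moreover, $\norm h_\infty\in L^2(U)$ by \eqref{onU}, and Lemma~\ref{ell}(ii) completes the proof of \eqref{more}.

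By Lemma~\ref{ell}(iii), $m\in D(\beta)$ almost everywhere and $\beta^\circ(m)\in L^2(U)$. On $[0,T]\setminus U$, the values of $m$ lie in a compact subset $\mathcal K$ of $\operatorname{int}D(\beta)$, on which $\beta^\circ$ is bounded. Hence \eqref{crit} holds.

\step{Sufficiency}
Assume \eqref{crit}. We now allow $c$ the dependence of $K_1$, and mark the quantities related to the approximating solution with the index $\eps$. Lemma~\ref{ell}(iv) and \eqref{yos} give
\begin{equation}\label{near}
|\ell_\eps|\le|\beta^\circ(m)|+\norm{h_\eps-\ell_\eps}_\infty\quad\text{a.e.\ in }U.
\end{equation}
Outside $U$ we use the classical argument of \cite{KNP,MZ}. Choose $\eta>0$ such that the closed $\eta$-neighborhood of $\mathcal K$ lies in $\operatorname{int}D(\beta)$, and let $B$ bound $|\beta^\circ|$ on it. Distinguishing the cases $|r-r_0|\le\eta$ and $|r-r_0|>\eta$, we see that
\[
\eta\,|\beta_\eps(r)|\le(\beta_\eps(r)-\beta_\eps(r_0))(r-r_0)+\eta B\quad\text{for }r\in\R,\ r_0\in\mathcal K .
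\]
We take $r=\phi_\eps$ and $r_0=m$ and integrate over $\Omega$. Since $\overline{u_\eps}=0$ and $(\beta_\eps(\phi_\eps),u_\eps)\le(h_\eps-\ell_\eps,u_\eps)$, it follows from \eqref{first} that
\begin{equation}\label{far}
|\ell_\eps|\le c\,(1+\norm{h_\eps-\ell_\eps})\quad\text{a.e.\ in }(0,T)\setminus U .
\end{equation}
Squaring and integrating \eqref{near} and \eqref{far}, and using \eqref{onU} and \eqref{second}, we arrive at
\[
L_\eps^2\le2\norm{\beta^\circ(m)}_{L^2(0,T)}^2+c\,(1+L_\eps).
\]
As $L_\eps$ is finite, $L_\eps\le c$.

\step{Passage to the limit}
Now \eqref{first}, \eqref{second}, \eqref{onU}, Lemma~\ref{ell}(ii) and comparison in \eqref{e2}--\eqref{e3} bound the approximating solutions in all the spaces of \eqref{reg} and \eqref{more}. Along a sequence $\eps\searrow0$, they converge weakly star to some $(\phi,\mu,\xi,w)$ obeying the same bounds, and $\phi_\eps\to\phi$ strongly in $C^0([0,T];H)$. The initial conditions, the linear terms and the term with $\pi$ pass to the limit. Finally, $\beta_\eps(\phi_\eps)\in\beta(\phi_\eps-\eps\beta_\eps(\phi_\eps))$, and the argument on the right tends to $\phi$ strongly in $L^2(Q)$. By maximal monotonicity, $\xi\in\beta(\phi)$ a.e.\ in $Q$.\qed

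\subsection{Proof of Proposition~\ref{sharp}}

Here $\hb$ is the indicator function of $[-1,1]$, and $J=[0,T]$. The data $g$, $w_0$, $\theta_0$ vanish unless stated otherwise. Note that $m(t)=1$ forces $\phi(t)=1$.

\step{The conditions in space}
Let $\psi\in V$ be essentially unbounded from below. First take $f=\gamma+A\psi$, which belongs to $\HT1{V^*}$ and gives $m=1$. A solution would satisfy $\phi=1$, $w=0$ and $A\mu=A\psi$. Then $\xi-\psi$ would depend only on time, contradicting $\xi\ge0$.

Next take $f=\gamma$, and let $g$, $w_0$, $\theta_0$ be the data for which $w=-\exp(-\kappa_2t/\kappa_1)\psi$ solves \eqref{e3} with $\phi=1$. Since $\kappa_1\dt w+\kappa_2w=0$, all three are $V$-valued, and the only violated assumption is $w_0\in L^\infty(\Omega)$. A solution would have these components $\phi$ and $w$, and $\xi-b\theta$ would depend only on time. This again contradicts $\xi\ge0$.

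\step{The condition in time}
We let the source create concentrated droplets and then remove their mass quickly. Dirac masses do not belong to $V^*$. Hence, for $j\ge1$, there is $\zeta_j\in C_c^\infty(\Omega)$ with $\zeta_j\ge0$, $\overline{\zeta_j}=1$ and $\norm{P\zeta_j}_*^2\ge j$. Put
\[
C_j:=1+\norm{\zeta_j}_{H^3(\Omega)},\qquad\tau_j:=(j\,d_j\norm{\zeta_j})^2,\qquad\tau_j':=(j\,d_j)^2,
\]
where the numbers $d_j\in(0,1)$ are so small that
\begin{equation}\label{small}
d_j\zeta_j\le2,\qquad\sum_j(\tau_j+\tau_j')<T,\qquad C_j^2(\tau_j+\tau_j')/d_j\to0 .
\end{equation}
Choose disjoint intervals $[r_j,t_j]\subset[0,T]$ of length $\tau_j+\tau_j'$, and set $s_j:=r_j+\tau_j$. Let $d$ vanish outside the intervals $(r_j,t_j)$ and be affine on $[r_j,s_j]$ and on $[s_j,t_j]$, with $d(s_j)=d_j$. Define
\[
f:=\gamma-(d'+\gamma d)\zeta_j\ \text{ on }(r_j,s_j),\qquad f:=\gamma-(d'+\gamma d)\ \text{ at all other times}.
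\]
We have $\int_{r_j}^{s_j}|d'|^2\norm{\zeta_j}^2=\int_{s_j}^{t_j}|d'|^2=j^{-2}$ and $d\le T|d'|$ a.e. Thus $d\in H^1(0,T)$, $f\in\LT2H$, and $m=1-d$ satisfies \eqref{crit}.

Suppose that a solution exists, and let $C$ denote constants that may depend on it but not on $j$. The function $v:=1-\phi\ge0$ has mean value $d$ and vanishes at $r_j$ and $t_j$. Equation \eqref{red} becomes
\begin{equation}\label{veq}
\N P(\dt v+\gamma v+f)-\Delta v-\xi+k_0+\ell=0,
\end{equation}
where $k_0:=P(b\theta-\pi(\phi))\in\LT\infty V$ by \eqref{third}.

On $(r_j,s_j)$ we test \eqref{veq} by $z:=v-d\zeta_j$, which has zero mean value. Here $P(\dt v+\gamma v+f)=\dt z+\gamma z$, and $-\xi z=\xi(\phi-(1-d\zeta_j))\ge0$. Hence
\[
\frac12\frac d{dt}\norm z_*^2\le(d\Delta\zeta_j-k_0,z)\le CC_j\norm z_*,\qquad\text{so that}\quad\norm{z(s_j)}_*\le CC_j\tau_j .
\]
On $(s_j,t_j)$ we have $Pf=0$, and we test \eqref{veq} by $\zeta_j$. The function $\xi\in L^2(Q)$ can be negative only where $v=2$, and this part of $\Omega\times(s_j,t_j)$ has measure at most $|\Omega|d_j\tau_j'$. Therefore
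\begin{align*}
|\Omega|\int_{s_j}^{t_j}\ell&\ge(\N Pv(s_j),\zeta_j)-CC_j\tau_j'-CC_j(d_j\tau_j')^{1/2}\\
&\ge d_j\norm{P\zeta_j}_*^2-CC_j^2(\tau_j+\tau_j')-CC_j(d_j\tau_j')^{1/2}.
\end{align*}
By \eqref{small}, the last expression is at least $jd_j/2=(\tau_j')^{1/2}/2$ for large $j$. The Schwarz inequality gives $\int_{s_j}^{t_j}\ell^2\ge(2|\Omega|)^{-2}$ for all these $j$, contradicting $\ell\in L^2(0,T)$. This completes the proof of (a).

\step{Failure of Lipschitz dependence}
Let $\psi\in W\cap C^\infty(\overline\Omega)$ be nonnegative and vanish at exactly one point of $\Omega$. For $f_1:=\gamma-\Delta\psi$, a solution is given by $\phi_1=1$, $\xi_1=\psi$, $\mu_1=\psi+\pi(1)+a$ and $w_1=0$. For $f_2:=f_1-s$ with $0<s<\gamma$, we have $m_2=1-sq$, where $q(t):=(1-\exp(-\gamma t))/\gamma$. Theorem~\ref{main} thus provides a solution. We return to the notation for differences, so that $\phi=1-\phi_2\ge0$, $m=sq$ and $\delta=sT$.

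Suppose that $\D=O(s)$ along a sequence $s\searrow0$. Then a subsequence of $\phi/s$ converges weakly in $L^2(Q)$ to some $v\ge0$ with $\overline v=q$. Fix $\zeta\in C_c^\infty(\Omega)$ with $\zeta\ge0$ and $\overline\zeta=1$. By \eqref{d1} and Lemma~\ref{weight},
\[
\int_Q(\psi-\xi_2)(\phi-m\zeta)=\int_Q\xi(\phi-m)+\int_Qm\,\xi(1-\zeta)\le C_\zeta s^2,
\]
with $C_\zeta$ independent of $s$. For small $s$ we have $|1-m\zeta|\le1$, whence $\xi_2(\phi-m\zeta)=\xi_2(1-m\zeta-\phi_2)\le0$. Dividing by $s$ and passing to the limit, we get
\[
\int_Q\psi v\le\Bigl(\int_0^Tq\Bigr)\iO\psi\zeta .
\]
The right-hand side tends to zero as $\zeta$ concentrates at the zero of $\psi$. Since $\psi>0$ almost everywhere, $v=0$. This contradicts $\overline v=q$ and proves (b).\qed

\end{document}
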